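\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\ove}{\overline}
\newcommand{\haz}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Global well-posedness for accretive growth]{Global well-posedness for\\ accretive growth in elastic solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

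\begin{document}

\begin{abstract}
We study an elastic solid that grows by deposition at its boundary, at a strain-dependent rate. Davoli, Nik, Stefanelli, and Tomassetti proved that solutions exist for small times when the backstrain is mollified. We show that, under their assumptions, solutions exist for all times. They are unique and stable if the body force is H\"older continuous in time with exponent $1/2$, and uniqueness can fail for every smaller exponent. We then remove the mollification from the backstrain. For regular data of any size, the problem in which material is attached exactly unstressed, with a given displacement, has a unique global solution, also past self-contact. Averaging is kept only in the growth rate, where examples show that it cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}

Tree trunks, shells, castings, and printed components take shape as new layers are laid on a body that is already under load \cite{goriely}. Each layer records the deformation it meets on arrival, and residual stresses build up. The mechanics of this process has a long history, see \cite{brown,naumov,zurlo}. Its analysis is delicate because the domain is unknown and loses regularity when different parts of its boundary meet.

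We consider the model of {\sc Davoli, Nik, Stefanelli, and Tomassetti} \cite{DNST}, which builds on that of {\sc Zurlo and Truskinovsky} \cite{zurlo}. An initial body $\Omega(0)\subset\Rz^d$ is given, the point $x$ is attached at time $\theta(x)$, and the body at time $t>0$ is $\Omega(t):=\{\theta<t\}$. The displacement $u$ vanishes on a docking set $\omega\subset\subset\Omega(0)$ and solves
\begin{equation}\label{i:equi}
-\nabla\cdot\sigma=f,\quad \sigma=\CC(\epsi(u)-\alpha)\quad\text{in }\Omega(t),\qquad \sigma n=0\quad\text{on }\partial\Omega(t).
\end{equation}
Here $\epsi(u)$ is the symmetric gradient and $\alpha=\alpha(x)$ is the \emph{backstrain}. New material arrives unstressed precisely when
\begin{equation}\label{i:exact}
\alpha(x)=\epsi(u)(x,\theta(x)).
\end{equation}
The energy does not control this trace. In \cite{DNST} it is therefore replaced by
\begin{equation}\label{i:moll}
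\alpha(x)=K\ove\epsi(u)(x,\theta(x)),\qquad (Ke)(x,t):=\int_0^t\!\!\int_{\Rz^d}k(t-s)\phi(x-y)e(y,s)\dd y\dd s,
\end{equation}
where the bar denotes extension by zero. The boundary advances with a normal speed that depends on the averaged strain, that is,
\begin{equation}\label{i:eik}
\gamma\big(x,K\ove\epsi(u)(x,\theta(x))\big)\,|\nabla\theta(x)|=1\quad\text{in }\Rz^d\setminus\ove{\Omega(0)},\qquad\theta=0\quad\text{on }\ove{\Omega(0)}.
\end{equation}
The main result of \cite{DNST} states that \eqref{i:equi}, \eqref{i:moll}, \eqref{i:eik} has a weak solution on a short time interval. Uniqueness for the coupled problem is not addressed there, and the unmollified condition \eqref{i:exact} is singled out as an obstacle to existence.

We first settle the well-posedness of the mollified problem. Under the assumptions of \cite{DNST}, solutions exist on every interval $[0,T]$. They are unique and stable if $f\in C^{0,1/2}([0,T];L^2)$, see Theorem \ref{thm:moll}. The exponent $1/2$ is optimal in every dimension, see Theorem \ref{thm:sharp}.

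We then treat the exact condition \eqref{i:exact}. The system \eqref{i:equi}--\eqref{i:exact} is invariant under $(u,\alpha)\mapsto(u+w,\alpha+\epsi(w))$ for time-independent $w$ vanishing on $\omega$. As in \cite{zurlo}, we remove this freedom by prescribing the displacement at attachment. Theorem \ref{thm:exact} shows that, for regular data, the resulting system coupled with \eqref{i:eik} has exactly one global solution. Only the data are assumed regular: the body may touch itself and change topology. If $K$ is removed from \eqref{i:eik} as well, both existence and uniqueness can fail, see Proposition \ref{prop:local}.

Let us place these results in the literature. In \cite{zurlo} the growth is prescribed, and the mechanical problem is formally reduced to a family of problems for $\partial_tu$. We use a weak version of that reduction. Existence results for other growth models are given in \cite{bressan,chiesa,stefanelli}. Uniqueness for expanding fronts with nonlocal speed is proved in \cite{ACM,BCLM}, and we borrow from \cite{BCLM} the idea of comparing two evolutions after integration in time. In those papers the speed is controlled by integrals of the indicator function of the moving set. Here, by contrast, the strain may jump when a gap closes, however little volume is added.

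Our substitute is a monotonicity property: a self-equilibrated stress in a body, extended by zero, is self-equilibrated in every larger body. It yields a Lipschitz estimate for time averages of the elastic solution with respect to $\theta$, see Proposition \ref{prop:stab}. The exponent $1/2$ then enters as in Bernstein's theorem on absolutely convergent Fourier series \cite[Ch.~VI]{zygmund}. For exact attachment, we combine this estimate with a one-sided bound on $\Delta\theta$. Global existence for the mollified problem is simpler and rests on the causality of $K$.

Section \ref{sec:setting} contains the setting, the basic tools, and the statements. The three theorems are proved in Sections \ref{sec:moll}--\ref{sec:exact}, and Proposition \ref{prop:local} in Section \ref{sec:local}. The stability estimate is proved last, in Section \ref{sec:stab}.

\section{Setting and main results}\label{sec:setting}

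In this section we fix the assumptions and discuss the growth and the equilibrium separately. The main results follow in Subsection \ref{sec:results}.

\subsection*{Notation}
Let $d\geq1$. We write $\Sym$ for the symmetric $d\times d$ matrices, $a\odot b$ for the symmetric part of $a\otimes b$, $B_r$ for the open ball of radius $r$ about $0$, and $s\wedge t:=\min\{s,t\}$. The norm of $L^2(\Rz^d)$ is $\|\cdot\|_2$. The space $H:=L^2(\Rz^d;\Sym)$ carries the product $\langle e,\psi\rangle:=\int\CC e:\psi\dd x$ and the corresponding norm $\|\cdot\|$. We set
$$H^1_\omega(\Omega):=\{v\in H^1(\Omega;\Rz^d):v=0\text{ on }\omega\}.$$
The symbol $\nabla$ always refers to $x$. For a kernel $\chi$ on $\Rz$ we let $\chi_h:=h^{-1}\chi(\cdot/h)$. We use the increasing moduli
$$\Lambda_0(\delta):=\delta^{1/2},\qquad\Lambda_{1/2}(\delta):=\delta\log(3+1/\delta),\qquad\Lambda_\beta(\delta):=\delta\quad\text{for }1/2<\beta\leq1.$$
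Constants $C$ depend on the data and may change from line to line.

\subsection{Assumptions and notion of weak solution}
A bounded open set $\Omega$ is a \emph{John domain} with center $x_0$ and constant $C_J$ if each of its points is joined to $x_0$ by a curve $\rho$ in $\Omega$, parametrized by arc length, with $\dist(\rho(s),\partial\Omega)\geq C_Js$. Throughout, we work under the assumptions of \cite{DNST}:
\begin{align}
&T>0,\tag{A1}\\
&\CC:\Sym\to\Sym\text{ is linear, symmetric, and positive definite},\tag{A2}\\
&\Omega(0)\text{ is a bounded John domain},\tag{A3}\\
&\omega\subset\subset\Omega(0)\text{ is a nonempty domain},\tag{A4}\\
&\gamma:\Rz^d\times\Sym\to[\gamma_*,\gamma^*]\subset(0,\infty)\text{ is Lipschitz continuous},\tag{A5}\\
&k\in W^{1,1}(0,T),\text{ and }\phi\in H^1(\Rz^d)\text{ has compact support},\tag{A6}\\
&f\in C^0([0,T];L^2(\Rz^d;\Rz^d)).\tag{A7}
\end{align}
For exact attachment, and only there, we also require that
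\begin{align}
&\partial\Omega(0)\text{ is of class }C^2,\tag{B1}\\
&\gamma\text{ has a Lipschitz differential},\quad\phi\in C^3_c(\Rz^d),\quad f\in C^2(\Rz^d\times[0,T];\Rz^d),\tag{B2}\\
&\haz u\in H^1_\omega(\Rz^d),\text{ and }\haz\sigma\in H\text{ vanishes outside }\Omega(0)\text{ and satisfies}\notag\\
&\qquad\textstyle\int_{\Omega(0)}\haz\sigma:\epsi(v)\dd x=\int_{\Omega(0)}f(0)\cdot v\dd x\quad\text{for all }v\in H^1_\omega(\Omega(0)).\tag{B3}
\end{align}
The field $\haz u$ is the displacement at attachment, and $\haz\sigma$ is the stress of the initial body. By (A6) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:K}
|Ke(x,t)|\leq C\int_0^t\|e(s)\|\dd s,\qquad\|Ke\|_{W^{1,\infty}(\Rz^d\times(0,T))}\leq C\|e\|_{L^\infty(0,T;H)}.
\end{equation}
As $\theta$ exceeds $T$ far from the body, we extend $Ke$, and the functions $A$ below, to $t>T$ by their values at $t=T$.

\begin{definition}[Weak solution]\label{def:sol}
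Let $\theta:\Rz^d\to[0,\infty)$ be continuous, let $\alpha\in L^2(\Omega(T);\Sym)$, and let $u$ be measurable on $Q:=\{(x,t):\theta(x)<t<T\}$. Assume that $u(t)\in H^1_\omega(\Omega(t))$ and
\begin{equation}\label{eq:equi}
\int_{\Omega(t)}\CC(\epsi(u(t))-\alpha):\epsi(v)\dd x=\int_{\Omega(t)}f(t)\cdot v\dd x\qquad\text{for all }v\in H^1_\omega(\Omega(t))
\end{equation}
for a.e.\ $t\in(0,T)$, that $\ove\epsi(u)\in L^\infty(0,T;H)$, and that \eqref{i:eik} holds in the viscosity sense. We call $(u,\alpha,\theta)$ a \emph{weak solution of the mollified problem} if $\alpha$ is given by \eqref{i:moll}. We call it a \emph{weak solution with exact attachment} if
\begin{equation}\label{eq:attach}
\begin{gathered}
\partial_tu,\ \partial_t\nabla u\in L^2(Q),\\
u(x,\theta(x))=\haz u(x),\quad\alpha(x)=\epsi(u)(x,\theta(x))-\CC^{-1}\haz\sigma(x)\quad\text{for a.e. }x\in\Omega(T).
\end{gathered}
\end{equation}
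\end{definition}

By the first line of \eqref{eq:attach}, the functions $u(x,\cdot)$ and $\nabla u(x,\cdot)$ belong to $H^1(\theta(x),T)$ for a.e.\ $x$. The traces in the second line are therefore limits as $t\downarrow\theta(x)$. Outside $\Omega(0)$, the last condition is \eqref{i:exact}.

\subsection{The two subproblems}
We begin with the growth. For a continuous speed $a:\Rz^d\to[\gamma_*,\gamma^*]$, the unique nonnegative viscosity solution of $a|\nabla\theta|=1$ outside $\ove{\Omega(0)}$ with $\theta=0$ on $\ove{\Omega(0)}$ is
\begin{equation}\label{eq:rep}
\theta(x)=\min\Big\{\int_0^l\frac{\dd r}{a(\rho(r))}\ :\ \rho\text{ is $1$-Lipschitz},\ \rho(0)\in\ove{\Omega(0)},\ \rho(l)=x\Big\},
\end{equation}
see \cite{bardi} and \cite[Section 2]{DS}. (The equation is written for $-\theta$ in \cite{DNST}. We use the usual sign convention, as in \cite{DS}, on which \cite{DNST} relies.) This function is $1/\gamma_*$-Lipschitz and solves the equation a.e. Reparametrizing a minimizer gives an \emph{optimal path} $\xi:[0,\theta(x)]\to\Rz^d$ ending at $x$, with $\theta(\xi(s))=s$ and $|\dot\xi|=a(\xi)$.

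By a \emph{growth} we mean a function of the form \eqref{eq:rep}, or the minimum of two such functions. Let $\Theta$ be the class of all sets $\Omega(t)$, $0\leq t\leq T$, generated by growths. They lie in a fixed ball $D$. By \cite[Theorem 1.1]{DS}, they are John domains with a common center $x_0\in\omega$ and a common constant; note that this property is preserved by unions. The uniform Korn inequality \cite[Proposition 2.4]{DNST} and the Sobolev--Poincar\'e inequality on John domains \cite[Theorem 5.1]{bojarski} give $p_*>2$ such that
\begin{equation}\label{eq:korn}
\|v\|_{H^1(\Omega)}+\|v\|_{L^{p_*}(\Omega)}\leq C\|\epsi(v)\|_{L^2(\Omega)}\qquad\text{for all }\Omega\in\Theta,\ v\in H^1_\omega(\Omega).
\end{equation}
By \cite[Proposition 1.2]{DS}, there is $\nu_0>0$ such that $|\Omega(t)\setminus\Omega(s)|\leq C(t-s)^{\nu_0}$ for all functions \eqref{eq:rep} and $0<s\leq t\leq T$. This extends to $s=0$, since John domains have negligible boundary. It also extends to minima, since a layer of a minimum lies in the union of the two layers. H\"older's inequality now provides $\nu\in(0,1/2]$ such that, for every growth,
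\begin{equation}\label{eq:thin}
\|v\|_{L^2(\Omega(t)\setminus\Omega(s))}\leq C(t-s)^\nu\|\epsi(v)\|_{L^2(\Omega(t))}\qquad\text{for }0\leq s\leq t\leq T,\ v\in H^1_\omega(\Omega(t)).
\end{equation}

The unknown of our fixed-point arguments is $A=K\ove\epsi(u)$. Let $\mathcal A_L$ be the set of $L$-Lipschitz maps $A:\Rz^d\times[0,T]\to\Sym$ that vanish for $x\notin\ove D+\operatorname{supp}\phi$. It is convex, and compact for uniform convergence. We write $|A|_t:=\sup_{\Rz^d\times[0,t]}|A|$.

\begin{lemma}\label{lem:eik}
Let $A\in\mathcal A_L$ and $c(x,t):=\gamma(x,A(x,t))$. There is a unique continuous $\theta=\theta_A$ satisfying \eqref{eq:rep} with $a=c(\cdot,\theta(\cdot))$. For every Lipschitz path with $|\dot\xi(s)|=c(\xi(s),s)$,
\begin{equation}\label{eq:dp}
\theta(\xi(s_0))\leq s_0\quad\Longrightarrow\quad\theta(\xi(s))\leq s\quad\text{for all }s\geq s_0.
\end{equation}
There is $C_L\geq1$ such that, for $A_1,A_2\in\mathcal A_L$, $\theta_i:=\theta_{A_i}$, and $t\leq T$,
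\begin{equation}\label{eq:delta}
|\theta_1-\theta_2|\leq\delta(t):=C_L\int_0^t|A_1-A_2|_s\dd s\qquad\text{on }\{\theta_1\wedge\theta_2\leq t\}.
\end{equation}
\end{lemma}

\begin{proof}
For a curve $\rho$ as in \eqref{eq:rep}, let $\tau_\rho$ solve $\tau'=1/c(\rho,\tau)$ with $\tau(0)=0$. Define $\theta(x)$ as the least value of $\tau_\rho(l)$. It is attained, by the Arzel\`a--Ascoli theorem. Solutions of this scalar equation are strictly ordered by their initial values. Concatenating curves, we obtain \eqref{eq:dp}, and also $\tau_\rho=\theta\circ\rho$ along each minimizer. Applied to segments, \eqref{eq:dp} shows that $\theta$ is Lipschitz and that
\begin{equation}\label{eq:segment}
\theta(y')\leq s\quad\Longrightarrow\quad\theta(y)\leq s+\frac{|y-y'|}{c(y',s)}+C|y-y'|^2,
\end{equation}
with $C$ depending on $L$. Thus $(\theta\circ\rho)'\leq1/a(\rho)$ along all curves, with equality along minimizers. This is \eqref{eq:rep}.

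Let now $\theta_1,\theta_2$ be any solutions for $A_1,A_2$, with speeds $a_1,a_2$. Let $\delta_0(t)$ be the supremum of $|\theta_1-\theta_2|$ on $\{\theta_1\wedge\theta_2\leq t\}$. If $\theta_1(x)\leq\theta_2(x)\wedge t$, we use an optimal path $\xi$ for $\theta_1(x)$ as a competitor for $\theta_2(x)$ and get
$$\theta_2(x)-\theta_1(x)\leq\int_0^{\theta_1(x)}\frac{a_1-a_2}{a_2}(\xi(s))\dd s\leq C\int_0^t\big(|A_1-A_2|_s+L\delta_0(s)\big)\dd s.$$
This holds for all $t>0$, and also with the indices exchanged. Gronwall's lemma gives uniqueness and \eqref{eq:delta}.
\end{proof}

We turn to the equilibrium. For $\Omega\in\Theta$, the space $E_\Omega:=\{\ove\epsi(v):v\in H^1_\omega(\Omega)\}$ is closed in $H$ by \eqref{eq:korn}. Let $\Pi_\Omega$ be the orthogonal projection onto it. Multiplication by $1_\Omega$ is an orthogonal projection as well, and $P_\Omega:=1_\Omega-\Pi_\Omega$ projects onto
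$$S_\Omega:=\{e\in H:\ e=0\text{ outside }\Omega,\ e\perp E_\Omega\}.$$
Let $\Omega\subset\Omega'$ belong to $\Theta$. Restriction maps $H^1_\omega(\Omega')$ to $H^1_\omega(\Omega)$, so $S_\Omega\subset S_{\Omega'}$. Hence $N_\Omega:=1_\Omega+P_\Omega$ increases with $\Omega$, and $0\leq N_\Omega\leq2$. Moreover, $\Pi_{\Omega'}-\Pi_\Omega$ is the difference of the two orthogonal projections $1_{\Omega'}-1_\Omega$ and $P_{\Omega'}-P_\Omega$, whose sum is $R:=N_{\Omega'}-N_\Omega$. It follows that
\begin{equation}\label{eq:proj}
|\langle(\Pi_{\Omega'}-\Pi_\Omega)\psi,e\rangle|^2\leq\langle R\psi,\psi\rangle\langle Re,e\rangle,\qquad\|(\Pi_{\Omega'}-\Pi_\Omega)\psi\|^2\leq2\langle R\psi,\psi\rangle.
\end{equation}
Along a growth we write $\Pi_t$ for $\Pi_{\Omega(t)}$, and so on. By \eqref{eq:proj},
\begin{equation}\label{eq:var}
\sum_j\|(\Pi_{t_{j+1}}-\Pi_{t_j})\psi\|^2\leq4\|\psi\|^2\qquad\text{whenever }0\leq t_0<t_1<\dots\leq T.
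\end{equation}
In particular, $t\mapsto\Pi_t\psi$ is continuous outside a countable set. Together with \eqref{eq:korn}, this gives the measurability in time of the elastic solutions considered below.

A \emph{field over} a growth $\theta$ is a function $z$ on $\{(x,s):\theta(x)<s\}$ that vanishes for $s>T$, with $z,\nabla z\in L^2$ and $z(s)\in H^1_\omega(\Omega(s))$ for a.e.\ $s$. We define
\begin{align*}
[z]_\theta^2&:=\sup_{r>0}\frac1r\int_0^T\|z(s+r)-z(s)\|^2_{H^1(\Omega(s))}\dd s,\\
(\osc_hz(x))^2&:=\frac1{h^2}\iint_{\theta(x)<s<s'<\theta(x)+h}|z(x,s')-z(x,s)|^2\dd s\dd s'.
\end{align*}
The second quantity is the variance of $z(x,\cdot)$ on $(\theta(x),\theta(x)+h)$. Hence, if $\chi$ vanishes outside this interval and has integral zero,
\begin{equation}\label{eq:meanzero}
\Big|\int\chi(s)z(x,s)\dd s\Big|\leq h\|\chi\|_\infty\osc_hz(x).
\end{equation}
For any nonnegative measure $\mu$, and a Borel representative of $z$, Fubini's theorem gives
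\begin{equation}\label{eq:fubini}
\int(\osc_hz)^2\dd\mu\leq\frac1{h^2}\int_0^h\!\int_0^T\!\int_{\{s-h<\theta<s\}}|z(s+r)-z(s)|^2\dd\mu\dd s\dd r.
\end{equation}

\begin{lemma}\label{lem:trace}
For every field $z$ over a growth $\theta$ and every $h>0$,
$$\|\osc_h\nabla z\|_2\leq[z]_\theta,\qquad\frac1h\int_{\Rz^d\setminus\Omega(0)}\int_{\theta(x)}^{\theta(x)+h}|z|^2\dd s\dd x\leq C[z]_\theta^2.$$
If $z(x,\cdot)$ is continuous on $[\theta(x),\infty)$ for a.e.\ $x$, then $\|z(\cdot,\theta)\|_{L^2(\Rz^d\setminus\Omega(0))}\leq C[z]_\theta$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:fubini} for $\nabla z$. By \eqref{eq:fubini} and \eqref{eq:thin}, the norm of $\osc_hz$ in $L^2(\Rz^d\setminus\Omega(0))$ is at most $Ch^\nu[z]_\theta$. Let $m_h(x)$ be the mean of $z(x,\cdot)$ on $(\theta(x),\theta(x)+h)$. Then $|m_h-m_{2h}|\leq\osc_{2h}z$ by \eqref{eq:meanzero}, and $m_{2h}=m_h/2$ for $h\geq T$. Summing over the dyadic scales between $h$ and $2T$, we find $\|m_h\|_{L^2(\Rz^d\setminus\Omega(0))}\leq C[z]_\theta$ for $h\leq T$. The mean of $|z|^2$ equals $|m_h|^2+(\osc_hz)^2$. This proves the second bound for $h\leq T$, and hence for all $h$. The last assertion follows from Fatou's lemma.
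\end{proof}

The next estimate is the basis of both uniqueness proofs. It requires no regularity of the bodies beyond \eqref{eq:korn} and \eqref{eq:thin}, and it is proved in Section \ref{sec:stab}.

\begin{proposition}[Stability with respect to the growth]\label{prop:stab}
Let $t\in(0,T]$ and $\delta>0$. Let $\theta^+\leq\theta$ be growths with $\theta\leq\theta^++\delta$ on $\Omega^+(t):=\{\theta^+<t\}$, and let $\Pi^+_s$ be the projections associated with $\theta^+$. Let $\psi,\psi^+$ have norm at most $M$ in $W^{1,\infty}(0,T;H)$, and assume that
\begin{equation}\label{eq:close}
\|\Pi_s^+(\psi^+(s)-\psi(s))\|\leq M\delta\qquad\text{for }s<t.
\end{equation}
Define fields $w$ over $\theta$ and $w^+$ over $\theta^+$ by
$$\ove\epsi(w(s))=\Pi_s\psi(s),\qquad\ove\epsi(w^+(s))=\Pi^+_s\psi^+(s)\qquad\text{for }s<t,$$
and by zero for $s\geq t$. Let $\kappa:(0,\infty)\to[-1,1]$ be measurable, and for $s\geq\theta(x)$ set $Z(x,s):=\int_s^\infty\kappa(r)(w^+-w)(x,r)\dd r$. Then
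\begin{gather}
[w]_\theta+[w^+]_{\theta^+}\leq CM,\qquad[Z]_\theta\leq CM\delta,\label{st:1}\\
\Big\|\int_0^t\kappa\,\big(\ove\epsi(w^+)-\ove\epsi(w)\big)\dd s\Big\|\leq CM\delta.\label{st:2}
\end{gather}
Moreover, for $\beta\in\{0\}\cup[1/2,1]$ and $g\in C^{0,\beta}([0,T];L^2(\Rz^d;\Rz^d))$, where $C^{0,0}:=C^0$,
\begin{equation}\label{st:3}
\Big|\int_0^t\kappa\int_{\Rz^d}g\cdot(\ove w^+-\ove w)\dd x\dd s\Big|\leq C_\beta M\|g\|_{C^{0,\beta}([0,T];L^2)}\,\Lambda_\beta(\delta).
\end{equation}
\end{proposition}

\subsection{Main results}\label{sec:results}
Recall that (A1)--(A7) are always in force.

\begin{theorem}[Global well-posedness]\label{thm:moll}
For every $T>0$, the mollified problem has a weak solution $(u,\alpha,\theta)$.

If $f\in C^{0,\beta}([0,T];L^2(\Rz^d;\Rz^d))$ with $\beta\in[1/2,1]$, the solution is unique. In this case, every weak solution $(\tilde u,\tilde\alpha,\tilde\theta)$ for a force $\tilde f$ as in {\rm(A7)} satisfies
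$$\|\theta\wedge T-\tilde\theta\wedge T\|_\infty+\|\alpha-\tilde\alpha\|_\infty\leq C\|f-\tilde f\|^\lambda_{L^1(0,T;L^2)}.$$
Here $C$ and $\lambda\in(0,1]$ depend on the data and on a bound for $\tilde f$ in $C^0([0,T];L^2)$. If $\beta>1/2$, one can take $\lambda=1$.
\end{theorem}

\begin{theorem}[Optimality of the exponent]\label{thm:sharp}
In every dimension there are data satisfying {\rm(A1)--(A7)}, with $f\in C^{0,\beta}([0,T];L^2(\Rz^d;\Rz^d))$ for all $\beta<1/2$, such that the mollified problem has two weak solutions whose bodies differ at every time $t\in(0,T]$.
\end{theorem}

\begin{theorem}[Exact attachment]\label{thm:exact}
Assume {\rm(B1)--(B3)}. For every $T>0$, there is a unique weak solution with exact attachment. Its stress, extended by zero, is Lipschitz continuous from $[0,T]$ to $L^2(\Rz^d;\Sym)$.
\end{theorem}

We do not claim that (B1)--(B2) are optimal. One may also ask whether $K$ can be removed from the growth law in Theorem \ref{thm:exact}. This leads to the \emph{pointwise problem}: find $(u,\alpha,\theta)$ satisfying \eqref{eq:equi}, \eqref{eq:attach}, and \eqref{eq:rep}, with a continuous speed $a$ that equals $\gamma(\cdot,\alpha)$ a.e.\ in $\Omega(T)\setminus\Omega(0)$. The answer is negative.

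\begin{proposition}[Pointwise growth rates]\label{prop:local}
In every dimension there are smooth data satisfying {\rm(B1)--(B3)}, with $\haz u=0$ and $\haz\sigma=0$, for which the pointwise problem has infinitely many solutions. There are other such data for which it has none.
\end{proposition}

\section{The mollified problem: Proof of Theorem \ref{thm:moll}}\label{sec:moll}

\noindent\textbf{Step 1.} We construct an invariant set. Given $A\in\mathcal A_L$, let $\theta:=\theta_A$ and $\alpha:=A(\cdot,\theta)$. Solve \eqref{eq:equi} for each $t$ by \eqref{eq:korn} and the Lax--Milgram lemma, and set $\mathcal SA:=K\ove\epsi(u)$. By \eqref{eq:K} and Lemma \ref{lem:eik}, weak solutions correspond to fixed points of $\mathcal S$ in $\bigcup_L\mathcal A_L$.

For $\varrho>0$ let $\mathfrak m(A):=\sup_{x,t}\exp(-\varrho t)|A(x,t)|$. Since $\theta<t$ on $\Omega(t)$, testing \eqref{eq:equi} with $u(t)$ and using \eqref{eq:K} gives
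$$\|\ove\epsi(u(t))\|\leq C(1+\mathfrak m(A))\exp(\varrho t),\qquad\mathfrak m(\mathcal SA)\leq\frac{C}{\varrho}(1+\mathfrak m(A)),$$
with $C$ independent of $L$ and $\varrho$. Fix $\varrho:=2C$. If $\mathfrak m(A)\leq1$, then $\mathfrak m(\mathcal SA)\leq1$, and by \eqref{eq:K} the map $\mathcal SA$ has a Lipschitz constant that depends on the data only. We take $L$ to be this constant. Then $\mathcal S$ maps the compact convex set $\mathcal A:=\{A\in\mathcal A_L:\mathfrak m(A)\leq1\}$ into itself. Every fixed point satisfies $\mathfrak m(A)\leq(1+\mathfrak m(A))/2$ and therefore lies in $\mathcal A$.

\smallskip
\noindent\textbf{Step 2.} We compare two inputs $A_1,A_2\in\mathcal A$. We allow for two forces $f_1,f_2$, with maps $\mathcal S_1,\mathcal S_2$, and choose $\varrho$ and $L$ to suit both. Assume that $f_1\in C^{0,\beta}([0,T];L^2)$ with $\beta\in\{0\}\cup[1/2,1]$.

Fix $x\in\Rz^d$, $t\leq T$, and $G\in\Sym$ with $|G|=1$. Let $\psi:=\phi(x-\cdot)\CC^{-1}G$, and define $w_i(s)\in H^1_\omega(\Omega_i(s))$ by $\ove\epsi(w_i(s))=\Pi_{\Omega_i(s)}\psi$. Testing \eqref{eq:equi} with $w_i(s)$ yields
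$$G:\mathcal S_iA_i(x,t)=\int_0^tk(t-s)\langle\ove\epsi(u_i),\psi\rangle\dd s=\int_0^tk(t-s)\Big(\langle\alpha_i,\ove\epsi(w_i)\rangle+\int f_i\cdot\ove w_i\Big)\dd s.$$
The difference of the two brackets is
$$\langle\alpha_1,\ove\epsi(w_1)-\ove\epsi(w_2)\rangle+\int f_1\cdot(\ove w_1-\ove w_2)+\langle\alpha_1-\alpha_2,\ove\epsi(w_2)\rangle+\int(f_1-f_2)\cdot\ove w_2.$$
If $\delta(t)=0$, the first two terms vanish. Otherwise we apply Proposition \ref{prop:stab} to $\theta=\theta_1$ and to $\theta=\theta_2$, with $\theta^+:=\theta_1\wedge\theta_2$, $\delta:=\delta(t)$, $\psi^+:=\psi$, and $\kappa$ a multiple of $k(t-\cdot)$. By \eqref{st:2} and \eqref{st:3}, these two terms contribute at most $C\Lambda_\beta(\delta(t))$. For the third term, note that $|\alpha_1-\alpha_2|\leq L\delta(t)+|A_1-A_2|_s$ on $\Omega_2(s)$. It thus contributes at most $C\delta(t)$. Since $\delta$ is bounded and nondecreasing,
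\begin{equation}\label{eq:S}
|\mathcal S_1A_1-\mathcal S_2A_2|_t\leq C\Lambda_\beta(\delta(t))+C\|f_1-f_2\|_{L^1(0,T;L^2)}.
\end{equation}

\smallskip
\noindent\textbf{Step 3.} With $\beta=0$ and $f_1=f_2$, estimate \eqref{eq:S} shows that $\mathcal S$ is continuous on $\mathcal A$. Schauder's theorem provides a solution.

Let now $\beta\geq1/2$, and let $A_i=\mathcal S_iA_i$. Take a positive $\epsilon\geq\|f_1-f_2\|_{L^1(0,T;L^2)}$ and set $Y:=\delta+\epsilon$. By \eqref{eq:delta} and \eqref{eq:S},
\begin{equation}\label{eq:osgood}
Y'=C_L|A_1-A_2|_t\leq C\Lambda_\beta(Y),\qquad Y(0)=\epsilon.
\end{equation}
If $\beta>1/2$, we get $Y\leq C\epsilon$. If $\beta=1/2$, let $Y_*\geq1$ be an a priori bound for $Y$. Then $Y'\leq CY\log(3Y_*/Y)$, which integrates to $Y\leq C\epsilon^{\exp(-CT)}$. Inserting these bounds in \eqref{eq:osgood}, we obtain $\delta(T)+|A_1-A_2|_T\leq C\epsilon^\lambda$. Finally,
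$$|\theta_1\wedge T-\theta_2\wedge T|\leq\delta(T),\qquad|\alpha_1-\alpha_2|\leq L\delta(T)+|A_1-A_2|_T.$$
This proves the stability estimate. For $f_1=f_2$ we let $\epsilon\to0$ and get $A_1=A_2$. \qed

\section{Nonuniqueness for rough forces: Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We choose a force that travels just ahead of the unloaded body. Let $T=1/4$, $\Omega(0)=B_1$, $\omega=B_{1/2}$, and $k\equiv1$. Let $\CC$ be the identity, and let $\phi\in C_c^\infty(\Rz^d)$ equal $1$ on $B_4$. Set
$$\gamma(x,\alpha):=1+\min\{(\operatorname{tr}\alpha)^+,1\},\qquad f(x,t):=g(|x|-1-t)\frac{x}{|x|},$$
where $g(r):=\log^4r$ on $(0,1)$ and $g:=0$ elsewhere. As $g$ is nonnegative and nonincreasing on $(0,\infty)$, we have $(g(r)-g(r+h))^2\leq g(r)^2-g(r+h)^2$ for $r>0$. Hence
$$\|g(\cdot+h)-g\|^2_{L^2(\Rz)}\leq2\int_0^hg^2\dd r\leq Ch\log^8h\qquad\text{for }0<h\leq T,$$
and $f$ has the stated regularity. Since $f(t)=0$ on $B_{1+t}$, a first solution is $u=0$, $\alpha=0$, $\theta(x)=(|x|-1)^+$.

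All bodies lie in $B_{3/2}$, so that $K\ove\epsi(u)(x,t)=\int_0^t\int_{\Omega(s)}\epsi(u)\dd y\dd s$ for $x\in B_2$. We look for a second solution for which this matrix is $\tau(t)I/d$ and $\Omega(t)=B_{R(t)}$, where $R:=1+t+y(t)$. Define
$$w_R(x):=m(R)\big(1-|2x|^{-d}\big)^+x,\qquad m(R):=\big(1+(d-1)(2R)^{-d}\big)^{-1}.$$
In $B_R\setminus\ove\omega$ we have $\dive\epsi(w_R)=0$ and $\dive w_R=d\,m(R)$, and on $\partial B_R$ we have $\epsi(w_R)n=n$. Consequently,
\begin{equation}\label{eq:wR}
\int_{B_R}\epsi(w_R):\epsi(v)\dd x=\int_{B_R}\dive v\dd x\qquad\text{for all }v\in H^1_\omega(B_R).
\end{equation}
The function $G(t,y):=\int_{B_R}f(t)\cdot w_R\dd x$, with $R=1+t+y$, is continuous. For $t,y\in[0,T]$ it satisfies $G\geq c\int_0^yg\dd r\geq c\,y\log^4y$ with some $c>0$. Consider the system
\begin{equation}\label{eq:ode}
y'=\min\{\tau^+,1\},\qquad\zeta'=d\,|B_1|R^{d-1}(1+y')\tau^+,\qquad\tau'=m(R)\zeta+G(t,y).
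\end{equation}

By Peano's theorem, \eqref{eq:ode} has a solution with $(y,\zeta,\tau)(0)=(0,0,\epsilon)$ for each $\epsilon\in(0,1/2)$. We have $0\leq y\leq T$, and the right-hand side grows linearly in $(\zeta,\tau)$. These solutions thus exist on $[0,T]$ and are uniformly Lipschitz. In particular, $\epsilon\leq\tau\leq1$ on an interval $[0,T_0]$ independent of $\epsilon$. On this interval $y'>0$ and $y''\geq c\,y\log^4y$, whence
$$(y')^2\geq2c\int_0^yr\log^4r\dd r\geq c\,y^2\log^4y.$$
Therefore $(1/|\log y|)'\geq\sqrt c$, and $y(t)\geq\exp(-1/(\sqrt c\,t))$. Letting $\epsilon\to0$ along a subsequence, we obtain a solution of \eqref{eq:ode} with zero initial data, $\tau\geq0$, and $y>0$ on $(0,T]$.

On $B_{R(T)}$, define $\theta$ by $\theta=0$ on $B_1$ and $R(\theta(x))=|x|$ elsewhere. Let $\alpha:=\tau(\theta)I/d$, and let $u$ solve \eqref{eq:equi}. By symmetry, $\int_{B_R}\epsi(u)\dd x$ is a multiple of $I$. By \eqref{eq:wR} and \eqref{eq:equi}, its trace is
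$$\int_{B_R}\big(\alpha:\epsi(w_R)+f\cdot w_R\big)\dd x=m(R)\zeta+G(t,y)=\tau'.$$
Thus $A:=K\ove\epsi(u)$ equals $\tau I/d$ on $B_2$, where the speed $\gamma(x,A)$ is therefore $R'(t)$. It follows that $\{\theta_A<t\}=B_{R(t)}$ for $0<t\leq T$. Hence $(u,\alpha,\theta_A)$ is a weak solution, and $R(t)>1+t$ on $(0,T]$. \qed

\section{Exact attachment: Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $\mathcal B_L$ be the compact convex set of those $A\in\mathcal A_L$ for which $\nabla A(\cdot,t)$ is $L$-Lipschitz for every $t$. In this section, constants may depend on $L$ unless we say otherwise. Only the values of $f$ on $D$ matter, so we assume that $f$ has compact support.

\subsection{Regularity of the growth}
Fix $A\in\mathcal B_L$, and let $\theta=\theta_A$ and $c$ be as in Lemma \ref{lem:eik}. Let $\mu_0$ be the sum of Lebesgue measure on $\Rz^d\setminus\Omega(0)$ and surface measure on $\partial\Omega(0)$. The next lemma adapts the classical interior-ball and semiconcavity arguments of \cite{ACM,CS,lorenz}.

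\begin{lemma}\label{lem:semi}
We have $\Delta\theta\leq C\mu_0$ in the sense of distributions in $\Omega(T)$.
\end{lemma}

\begin{proof}
Let $t:=\theta(x)\in(0,T)$, and let $\xi$ be an optimal path for $x$. Write $\dot\xi=c(\xi,s)n(s)$ with $|n|=1$, and let $\Phi_s$ be the flow of the vector field $c(\cdot,s)n(s)$. By (B2), this field has a bounded and Lipschitz gradient, uniformly in $s$. The same is then true of $\Phi_s$ and $\Phi_s^{-1}$.

By (B1), the point $\xi(0)\in\partial\Omega(0)$ lies on the boundary of a closed ball $B\subset\ove{\Omega(0)}$ with center $x_B$ and fixed radius $r_0$. By \eqref{eq:dp}, we have $\theta\leq s$ on $\Phi_s(B)=\{G\leq0\}$, where $G:=|\Phi_s^{-1}-x_B|^2-r_0^2$. At $\xi(s)$ we have $G=0$ and $|\nabla G|\geq1/C$. Within distance one of this point, $\nabla G$ is $C$-Lipschitz. By Taylor's formula, $\{\theta\leq s\}$ contains a closed ball $B'$ with $\xi(s)\in\partial B'$, whose radius $r_1>0$ does not depend on $x$ and $s$.

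Let $0<2|y|<\gamma_*t$ and choose $s:=t-2|y|/\gamma_*$. Then $\theta>s$ at $x$ and at $x\pm y$, so these points lie outside $B'$. Their distances $d_0,d_\pm$ from $B'$ are at most $C|y|$, and
$$d_++d_-\leq2d_0+|y|^2/r_1,\qquad d_0\leq|x-\xi(s)|\leq c(x,t)(t-s)+C|y|^2.$$
By \eqref{eq:segment}, with $y'$ the nearest point of $B'$, we have $\theta(x\pm y)\leq s+d_\pm/c(x,t)+C|y|^2$. Adding these two inequalities gives
$$\theta(x+y)+\theta(x-y)-2\theta(x)\leq C|y|^2.$$
Hence $\Delta\theta\leq C$ in $\Omega(T)\setminus\ove{\Omega(0)}$.

Finally, let $0\leq\zeta\in C_c^\infty(\Omega(T))$ and test this inequality with $\zeta\min\{1,\dist(\cdot,\Omega(0))/\epsilon\}$. As $\epsilon\to0$, the term containing the gradient of the second factor is bounded in the limit by $\gamma_*^{-1}\int_{\partial\Omega(0)}\zeta$. Since $\nabla\theta=0$ in $\Omega(0)$, we conclude that $-\int\nabla\theta\cdot\nabla\zeta\dd x\leq C\int\zeta\dd\mu_0$.
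\end{proof}

In particular, $\Delta\theta$ is a Radon measure on $\Omega(T)$. Let $\mu$ be a nonnegative measure on $\Omega(t)$ with $\mu(\Omega(0))=0$. We call $\mu$ a \emph{trace measure with constant $M$} on $\Omega(t)$ if
$$\int_{\Omega(s)}|v|^2\dd\mu\leq M\|v\|^2_{H^1(\Omega(s))}\qquad\text{for }0<s\leq t,\ v\in H^1(\Omega(s))\cap C^1(\Omega(s)\setminus\ove\omega).$$
By the trace theorem in $\Omega(0)$, the measure $\mu_0$ is an example. Taking $v=1$ shows that $\mu(\Omega(t))\leq CM$. Thus, if $z$ is a field over $\theta$ that vanishes for $s\geq t$, and each $z(s)$ is $C^1$ outside $\ove\omega$, then \eqref{eq:fubini} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:oscmu}
\int\osc_hz\dd\mu\leq CM[z]_\theta.
\end{equation}

\begin{lemma}\label{lem:carleson}
Let $p$ be Lipschitz on $\Omega(t)$, with $0\leq p\leq M$ and $\nabla p\cdot\nabla\theta\leq M$ a.e. Then $\mu_p:=p|\Delta\theta|+|\nabla p\cdot\nabla\theta|\dd x$ is a trace measure with constant $CM$ on $\Omega(t)$. Moreover,
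\begin{equation}\label{eq:layer}
\int_{\Omega(s)\setminus\Omega(r)}|v|^2\dd x\leq C(s-r)\|v\|^2_{H^1(\Omega(s))}\qquad\text{for }0\leq r<s\leq T,\ v\in H^1(\Omega(s)).
\end{equation}
\end{lemma}

\begin{proof}
Both terms in $\dive(p\nabla\theta)=p\Delta\theta+\nabla p\cdot\nabla\theta$ are at most $CM\mu_0$. Hence $\mu_p\leq CM\mu_0-\dive(p\nabla\theta)$. Let $r<s'<s\leq t$. Let $\chi$ equal $1$ on $[0,r]$, vanish on $[s',\infty)$, and be affine in between. For $v$ as in the definition of trace measures, we test with $|v|^2\chi(\theta)$. The values of this function near $\ove\omega$ play no role, since $\nabla\theta$ vanishes there. We obtain
\begin{align*}
\int|v|^2\chi(\theta)\dd\mu_p+\frac1{s'-r}\int_{\{r<\theta<s'\}}p|v|^2|\nabla\theta|^2\dd x&\leq CM\Big(\int_{\Omega(s)}|v|^2\dd\mu_0+\int_{\Omega(s)}|v||\nabla v|\dd x\Big)\\
&\leq CM\|v\|^2_{H^1(\Omega(s))}.
\end{align*}
Letting $r\uparrow s$ gives the first assertion. For \eqref{eq:layer}, take $p=1$ and let $s'\uparrow s$. Here we use that $|\nabla\theta|\geq1/\gamma^*$ a.e.\ outside $\Omega(0)$, which also shows that the level sets of $\theta$ are negligible there. Smooth functions are dense in $H^1(\Omega(s))$, so \eqref{eq:layer} holds for all $v$.
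\end{proof}

Inequality \eqref{eq:layer} is inherited by the minimum of two such growths.

\subsection{The equilibrium for a given growth}
Given a growth and a force $g$, let $\ell_t(z):=\int_{\Omega(t)}g(t)\cdot z\dd x$. We say that $e\in H$ \emph{balances} $g$ at time $t$ if
$$e=0\ \text{ outside }\Omega(t),\qquad\langle e,\ove\epsi(z)\rangle=\ell_t(z)\ \text{ for all }z\in H^1_\omega(\Omega(t)).$$
By restriction, this identity then holds for all $z\in H^1_\omega(\Omega)$ with $\Omega\supset\Omega(t)$.

\begin{lemma}\label{lem:path}
Consider a growth satisfying \eqref{eq:layer}. Let $g$ be bounded, and Lipschitz in time uniformly in $x$, and let $e_0$ balance $g$ at time $0$. There is a Lipschitz path $e:[0,T]\to H$ with $e(0)=e_0$ such that $e(t)$ balances $g$ at each time $t$ and $\dot e(t)\in E_t$ for a.e.\ $t$. Its Lipschitz constant is at most $C(\|g\|_\infty+\|\partial_tg\|_\infty)$.
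\end{lemma}

\begin{proof}
Normalize the sum of the two norms to be at most one. Applying \eqref{eq:layer} to $z$ and to the constant $1$ gives
\begin{equation}\label{eq:ell}
|\ell_t(z)-\ell_s(z)|\leq C(t-s)\|\ove\epsi(z)\|\qquad\text{for }s<t,\ z\in H^1_\omega(\Omega(t)).
\end{equation}
We use Moreau's catching-up scheme \cite{moreau} at the times $t_j=j2^{-n}T$. Set $F_n(0):=e_0$, and let $F_n(t_{j+1})-F_n(t_j)$ be the element of $E_{t_{j+1}}$ that represents $\ell_{t_{j+1}}-\ell_{t_j}$. By induction, $F_n(t_j)$ balances $g$ at time $t_j$. By \eqref{eq:ell}, the affine interpolants are uniformly Lipschitz. A subsequence thus converges weakly, at each time, to a Lipschitz path $F$. This path balances $g$ at dyadic times, and at all times by approximation from the left. Left difference quotients show that $\dot F(s)$ vanishes outside $\Omega(s)$. Define
$$e(t):=F(t)-\int_0^tP_s\dot F(s)\dd s.$$
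The integral lies in $S_t$, because these spaces increase. So $e(t)$ balances $g$ at time $t$, and $\dot e(s)=\Pi_s\dot F(s)\in E_s$.
\end{proof}

\begin{lemma}\label{lem:given}
For any growth, at most one pair $(u,\alpha)$ satisfies \eqref{eq:equi}--\eqref{eq:attach}. If $\theta=\theta_A$ with $A\in\mathcal B_L$, such a pair exists. It has the form $u(t)=\haz u+U(t)$, where $U$ is bounded in $H^1(\Rz^d;\Rz^d)$ and
\begin{equation}\label{eq:U}
\ove\epsi(u(t))=1_{\Omega(t)}\epsi(\haz u)+\epsi(U(t)),\qquad\|U(t)\|_2\leq C_0.
\end{equation}
The constant $C_0$ does not depend on $L$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We prove uniqueness. If $(u,\alpha)$ is a solution, then $v:=\partial_tu$ is a field over $\theta$, and \eqref{eq:attach} gives
\begin{equation}\label{eq:rate}
u(t)=\haz u+\int_0^t\ove v\dd s,\qquad e(t):=1_{\Omega(t)}(\epsi(u(t))-\alpha)=\CC^{-1}\haz\sigma+\int_0^t\ove\epsi(v)\dd s.
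\end{equation}
For two solutions we have $e_1-e_2\in S_t$ and $\dot e_1-\dot e_2\in E_t$ at a.e.\ time. These spaces are orthogonal, so $\|e_1-e_2\|^2$ is constant, hence zero. Then $v_1=v_2$ by \eqref{eq:korn}, and the solutions coincide.

\smallskip
\noindent\textbf{Step 2.} We prove existence. Let $e$ be given by Lemma \ref{lem:path} with $g=f$ and $e_0=\CC^{-1}\haz\sigma$. Write $\dot e=\ove\epsi(v)$, so that $\|v(s)\|_{H^1(\Omega(s))}\leq C$, and set $U(t):=\int_0^t\ove v\dd s$. To compute $\nabla U$, let $\zeta_\epsilon(x,s):=\min\{1,(s-\theta(x))^+/\epsilon\}$. This Lipschitz function vanishes for $x\notin\Omega(s)$. Hence $\zeta_\epsilon\ove v(s)\in H^1(\Rz^d;\Rz^d)$, and
$$\nabla\int_0^t\zeta_\epsilon\ove v\dd s=\int_0^t\zeta_\epsilon\ove{\nabla v}\dd s-v_\epsilon^t\otimes\nabla\theta,\qquad v^t_\epsilon:=\frac{1_{\Rz^d\setminus\Omega(0)}}\epsilon\int_0^t1_{\{s-\epsilon<\theta<s\}}\,v\dd s.$$
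By Jensen's inequality and \eqref{eq:layer}, $\|v_\epsilon^t\|_2\leq C$. Along a sequence $\epsilon\to0$ we have $v_\epsilon^T\rightharpoonup v_*$ in $L^2$. The function $v_\epsilon^t$ equals $v^T_\epsilon$ on $\Omega(t-\epsilon)$ and vanishes outside $\Omega(t)$. Thus $v_\epsilon^t\rightharpoonup1_{\Omega(t)}v_*$ for every $t$, and
$$\nabla U(t)=\int_0^t\ove{\nabla v}\dd s-1_{\Omega(t)}\,v_*\otimes\nabla\theta\qquad\text{in }\Rz^d.$$
It follows that $u:=\haz u+U$ and $\alpha:=\epsi(\haz u)-v_*\odot\nabla\theta-\CC^{-1}\haz\sigma$ satisfy \eqref{eq:attach}, \eqref{eq:rate}, and the identity in \eqref{eq:U}. (This expression for $\alpha$ is derived formally in \cite{zurlo}.) Equation \eqref{eq:equi} holds because $e$ balances $f$.

\smallskip
\noindent\textbf{Step 3.} We bound $U$ by the refinement argument of {\sc Young} \cite{young}. In this step, constants do not depend on $L$. Let $m(r):=r+|\Omega(r)|$. Using \eqref{eq:thin} in place of \eqref{eq:layer}, and recalling that $\nu\leq1/2$, we have
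\begin{equation}\label{eq:ell2}
|\ell_{r'}(z)-\ell_r(z)|\leq C(r'-r)^\nu(m(r')-m(r))^{1/2}\|\ove\epsi(z)\|\qquad\text{for }r<r',\ z\in H^1_\omega(\Omega(r')).
\end{equation}
Fix $s<t$ and $\psi\in H$ with $\|\psi\|=1$, and define $w(r)$ by $\ove\epsi(w(r))=\Pi_r\psi$. With $r_j:=s+j2^{-n}(t-s)$, set
$$\Sigma_n:=\sum_j\langle e(r_{j+1})-e(r_j),\Pi_{r_{j+1}}\psi\rangle=\sum_j(\ell_{r_{j+1}}-\ell_{r_j})(w(r_{j+1})).$$
By dominated convergence, $\Sigma_n\to\int_s^t\langle\dot e,\Pi_r\psi\rangle\dd r=\langle e(t)-e(s),\psi\rangle$. On the other hand,
$$\Sigma_{n-1}-\Sigma_n=\sum_{j\text{ even}}(\ell_{r_{j+1}}-\ell_{r_j})\big(w(r_{j+2})-w(r_{j+1})\big).$$
By \eqref{eq:ell2} and \eqref{eq:var}, this is at most $C2^{-n\nu}(m(t)-m(s))^{1/2}$ in absolute value. Estimating $\Sigma_0$ by \eqref{eq:ell2} and summing over $n$, we get
$$\|e(t)-e(s)\|^2\leq C(m(t)-m(s)).$$
Now consider the field $Z(s):=\int_{s\wedge t}^tv\dd r$. Its strain on $\Omega(s)$ is $e(t)-e(s\wedge t)$. The last inequality and \eqref{eq:korn} therefore give $[Z]_\theta+\|Z(0)\|_{L^2(\Omega(0))}\leq C$. Since $U(t)=Z(\cdot,\theta)$, Lemma \ref{lem:trace} yields $\|U(t)\|_2\leq C_0$.
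\end{proof}

\subsection{Dependence on the growth}

\begin{lemma}\label{lem:dep}
Let $A_1,A_2\in\mathcal B_L$, and let $U_1,U_2$ be given by Lemma \ref{lem:given}. With $\delta(t)$ as in \eqref{eq:delta},
$$\|U_1(t)-U_2(t)\|_{L^1(\Rz^d)}\leq C\Lambda_{1/2}(\delta(t))\qquad\text{for all }t\in[0,T].$$
\end{lemma}

\begin{proof}
Fix $t$ and write $\delta:=\delta(t)$. If $\delta=0$, the bodies agree up to time $t$, and the claim follows from uniqueness. Let $\delta>0$, and let $g\in L^\infty(\Rz^d;\Rz^d)$ with $|g|\leq1$. We have to estimate $J_1-J_2$, where $J_i:=\int g\cdot U_i(t)\dd x$.

\smallskip
\noindent\textbf{Step 1.} We introduce dual solutions. Let $\theta^+:=\theta_1\wedge\theta_2$. By Lemma \ref{lem:path}, there are paths $\psi_1,\psi_2,\psi^+$ of norm at most $C$ in $W^{1,\infty}(0,T;H)$ that balance $g$ along $\theta_1,\theta_2,\theta^+$, respectively. For $s<t$, the set $\Omega^+(s)\setminus\Omega_i(s)$ is disjoint from $\Omega^+(\max\{s-\delta,0\})$. Hence \eqref{eq:layer} gives
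$$|\langle\psi^+(s)-\psi_i(s),\ove\epsi(z)\rangle|=\Big|\int_{\Omega^+(s)\setminus\Omega_i(s)}g\cdot z\dd x\Big|\leq C\delta\|\ove\epsi(z)\|\qquad\text{for }z\in H^1_\omega(\Omega^+(s)).$$
This is \eqref{eq:close}. We may thus apply Proposition \ref{prop:stab} to $(\theta,\psi)=(\theta_i,\psi_i)$, with $\kappa=1$ and $M\leq C$. Call the resulting fields $w_i$, $w^+$, and $Z_i$. For $s<t$,
\begin{equation}\label{eq:dual}
\langle\ove\epsi(w_i(s)),\ove\epsi(z)\rangle=\int_{\Omega_i(s)}g\cdot z\dd x\qquad\text{for all }z\in H^1_\omega(\Omega_i(s)),
\end{equation}
and similarly for $w^+$. This is an elliptic system with constant coefficients and bounded right-hand side. By interior $W^{2,p}$ estimates, $w_i(s)$ is bounded in $C^{1,1/2}$ on compact subsets of $\Omega_i(r)\setminus\ove\omega$, uniformly in $s\geq r$. The corresponding statements hold for $w^+$ and $Z_i$.

For $\chi\in C_c^\infty(1,4)$ we write
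$$(\chi_h\star z)(x,s):=\int\chi_h(r-s)z(x,r)\dd r.$$
If $z$ is one of the above fields and $\theta$ is its growth, this function is $C^1$ on the set $\{x\notin\ove\omega,\ \theta(x)<s+h\}$. It vanishes for $s\geq t-h'$, for some $h'>h$. Fix $\eta\in C_c^\infty(1,2)$ with $\int\eta\dd r=1$ and $\int r\eta\dd r=0$, and let $z^h:=\eta_h\star z$. The kernels $\chi^0:=\eta-\eta_2$ and $\chi^1(r):=\int_0^r\chi^0$ belong to $C_c^\infty(1,4)$ and both have integral zero. Moreover,
\begin{equation}\label{eq:LP}
z^h-z^{2h}=\chi^0_h\star z=-h\,\partial_s(\chi^1_h\star z).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} We express $J_i$ through the functional
$$\TT_i(Y):=\int_{\Omega_i(T)\setminus\Omega(0)}(f\cdot Y)(x,\theta_i(x))\dd x.$$
Let $e_i$ and $v_i$ be as in \eqref{eq:rate}. Taking $z=v_i(s)$ in \eqref{eq:dual}, we get
$$J_i=\int_0^T\langle\dot e_i,\ove\epsi(w_i)\rangle\dd s=\lim_{h\to0}\int_0^T\langle\dot e_i,\ove\epsi(w_i^h)\rangle\dd s.$$
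For fixed $x$, we integrate by parts over $s\in(\theta_i(x),T)$, recalling that $e_i(x,\theta_i(x))=0$ outside $\Omega(0)$. We then use that $e_i$ balances $f$, and integrate by parts again:
\begin{align*}
\int_0^T\langle\dot e_i,\ove\epsi(w_i^h)\rangle\dd s&=-\langle e_i(0),\ove\epsi(w_i^h(0))\rangle-\int_0^T\langle e_i,\ove\epsi(\partial_sw_i^h)\rangle\dd s\\
&=-\int_{\Omega(0)}f(0)\cdot w_i^h(0)-\int_{Q_i}f\cdot\partial_sw_i^h\ =\ \TT_i(w_i^h)+\int_{Q_i}\partial_sf\cdot w_i^h.
\end{align*}
The last integral tends to $\int_{Q_i}\partial_sf\cdot w_i$. By \eqref{st:3} with $\beta=1$, these limits for $i=1,2$ differ by at most $C\delta$. It remains to show that
\begin{equation}\label{eq:goal}
\lim_{h\to0}|\TT_1(w_1^h)-\TT_2(w_2^h)|\leq C\Lambda_{1/2}(\delta).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} We replace $w_i$ by $(w^+)^\delta$. Fix $i$ and drop it from the notation. The speed $a=c(\cdot,\theta)$ is Lipschitz, and $b:=a^2\nabla\theta$ satisfies $b\cdot\nabla\theta=1$ a.e.\ outside $\Omega(0)$. By Lemma \ref{lem:carleson}, $\mu:=\mu_0+|\Delta\theta|$ is a trace measure with constant $C$.

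Let $z\in\{w,Z\}$, $\chi\in\{\chi^0,\chi^1\}$, and $Y:=\chi_h\star z$. By the chain rule,
$$(\partial_sY)(\cdot,\theta)=(b\cdot\nabla)[Y(\cdot,\theta)]-(\nabla Y)(\cdot,\theta)\,b\qquad\text{a.e.\ outside }\Omega(0).$$
We multiply by $f(\cdot,\theta)$ and integrate the first term by parts. This is allowed because $Y(\cdot,\theta)$ has compact support in $\Omega(t)$ and is Lipschitz away from $\ove\omega$. Since $|\dive(f(\cdot,\theta)\otimes b)|\leq C\mu$, we deduce from \eqref{eq:meanzero}, \eqref{eq:oscmu}, and Lemma \ref{lem:trace} that
$$|\TT(\partial_sY)|\leq C\int\osc_{4h}z\dd\mu+C\int_D\osc_{4h}\nabla z\dd x\leq C[z]_\theta.$$
We apply this to $\chi^1_h\star w$ and to $\chi^0_h\star Z$. As $w^+-w=-\partial_sZ$, relations \eqref{eq:LP} and \eqref{st:1} give
$$|\TT(w^h-w^{2h})|\leq Ch,\qquad\big|\TT\big((w^+-w)^h-(w^+-w)^{2h}\big)\big|\leq C\delta.$$
Sum the first bound over $h=2^{-j}\delta$ with $j\geq1$. Sum the second over $h=2^j\delta<T$ with $j\geq0$. The latter sum has at most $C\log(3+1/\delta)$ terms, and $z^h=0$ for $h\geq T$. Therefore
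\begin{equation}\label{eq:replace}
\lim_{h\to0}\big|\TT_i(w_i^h)-\TT_i((w^+)^\delta)\big|\leq C\Lambda_{1/2}(\delta)\qquad\text{for }i=1,2.
\end{equation}

\smallskip
\noindent\textbf{Step 4.} We control the derivative of $q:=\theta_2-\theta_1$ along $\nabla\theta_1$. From now on $b$, $\mu$, $\osc_h$, and trace measures refer to $\theta_1$. On $\Omega_1(t)$ we have $|q|\leq\delta$ and, a.e.,
$$\nabla q\cdot\nabla\theta_1\leq|\nabla\theta_1|\big(|\nabla\theta_2|-|\nabla\theta_1|\big)=\frac{a_1-a_2}{a_2}|\nabla\theta_1|^2\leq C_1\big(|A_1-A_2|_{\theta_1}+\delta\big)|\nabla\theta_1|^2.$$
Define
$$p_0(x):=C_1\int_{\theta_1(x)}^t|A_1-A_2|_s\dd s,\qquad p_1:=p_0+q+\delta.$$
By the definition of $\delta$, both functions satisfy $0\leq p\leq C\delta$ and $\nabla p\cdot\nabla\theta_1\leq C\delta$ on $\Omega_1(t)$. Since $\nabla q=\nabla p_1-\nabla p_0$, Lemma \ref{lem:carleson} shows that
$$\mu':=\delta\mu+|\nabla q\cdot\nabla\theta_1|\dd x$$
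is a trace measure with constant $C\delta$ on $\Omega_1(t)$. Note that $|\dive(qb)|\leq C\mu'$ there.

\smallskip
\noindent\textbf{Step 5.} We compare $\TT_1$ with $\TT_2$. Let $\delta\leq h<T$, $Y:=\chi^0_h\star w^+$, and $F:=f\cdot Y$, extended by zero to $s>T$. With $\vartheta_r:=\theta_1+rq$,
$$\TT_2(Y)-\TT_1(Y)=\int_0^1\!\int q(x)\,\partial_sF(x,\vartheta_r(x))\dd x\dd r.$$
As $\vartheta_r\geq\theta^+$ and $h\geq\delta$, the function $F(\cdot,\vartheta_r)$ has compact support in $\Omega_1(t)$. For $x\in\Omega_1(t)$, the kernel $\chi^0_h(\cdot-\vartheta_r(x))$ and its derivative have integral zero and are supported in $(\theta_1(x),\theta_1(x)+5h)$. By \eqref{eq:meanzero}, at the point $(x,\vartheta_r(x))$ we have
$$|F|+h|\partial_sF|\leq C\osc_{5h}w^+,\qquad|\nabla F|\leq C\big(\osc_{5h}w^++\osc_{5h}\nabla w^+\big).$$
The chain rule now reads
$$q\,\partial_sF=q\,b\cdot\nabla[F(\cdot,\vartheta_r)]-q\,b\cdot\nabla F-r\,q\,(b\cdot\nabla q)\,\partial_sF.$$
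Integrating the first term by parts and using $|q|\leq\delta\leq h$, we obtain
$$|\TT_2(Y)-\TT_1(Y)|\leq C\int\osc_{5h}w^+\dd\mu'+C\delta\int_D\osc_{5h}\nabla w^+\dd x\leq C\delta[w^+]_{\theta_1}\leq C\delta.$$
Here we used \eqref{eq:oscmu}, Lemma \ref{lem:trace}, and $[w^+]_{\theta_1}\leq[w^+]_{\theta^+}\leq C$. Summing over $h=2^j\delta<T$ gives
$$|\TT_2((w^+)^\delta)-\TT_1((w^+)^\delta)|\leq C\Lambda_{1/2}(\delta).$$
Together with \eqref{eq:replace}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Conclusion of the proof}
For $A\in\mathcal B_L$, let $u$ be given by Lemma \ref{lem:given} and set $\mathcal SA:=K\ove\epsi(u)$. By \eqref{eq:U} and an integration by parts,
$$\mathcal SA(x,t)=\int_0^t\!k(t-s)\!\int_{\Rz^d}\!\big(\phi(x-y)1_{\Omega(s)}(y)\,\epsi(\haz u)(y)+\nabla\phi(x-y)\odot U(y,s)\big)\dd y\dd s.$$
Since $\phi\in C^3_c(\Rz^d)$, the inner integral is bounded in $C^2(\Rz^d)$, uniformly in $s$ and \emph{independently of $L$}. As $k\in W^{1,1}(0,T)$, it follows that $\mathcal S$ maps $\mathcal B_L$ into itself for all large $L$.

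For each $y$ we have $\int_0^t|1_{\Omega_1(s)}-1_{\Omega_2(s)}|(y)\dd s\leq\delta(t)$. With Lemma \ref{lem:dep}, this gives
$$|\mathcal SA_1-\mathcal SA_2|_t\leq C\Lambda_{1/2}(\delta(t))\qquad\text{for }A_1,A_2\in\mathcal B_L.$$
Thus $\mathcal S$ is continuous, and Schauder's theorem gives a fixed point, that is, a weak solution with exact attachment. Its stress $\CC e$ is Lipschitz in time by Lemma \ref{lem:path}.

Given two solutions, the maps $A_i:=K\ove\epsi(u_i)$ belong to $\mathcal B_L$ for some $L$. They are fixed points of $\mathcal S$, by the uniqueness statements of Lemmas \ref{lem:eik} and \ref{lem:given}. Hence \eqref{eq:osgood} holds with $\beta=1/2$ for every $\epsilon>0$, and $A_1=A_2$. \qed

\section{Pointwise growth rates: Proof of Proposition \ref{prop:local}}\label{sec:local}

Let $\Omega(0)=B_1$, $\omega=B_{1/2}$, $[\gamma_*,\gamma^*]=[1/2,4]$, and $T=16$. Let $v_0$ be a smooth vector field that vanishes on $\omega$ and equals the first coordinate vector $\mathbf e_1$ outside $B_{3/4}$. Set $f:=-t\dive\CC\epsi(v_0)$. For any growth $\theta$, the pair
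$$u:=(t-\theta)v_0,\qquad\alpha:=-\mathbf e_1\odot\nabla\theta$$
satisfies $\epsi(u)-\alpha=t\,\epsi(v_0)$. It therefore solves \eqref{eq:equi}--\eqref{eq:attach} with $\haz u=0$ and $\haz\sigma=0$. By Lemma \ref{lem:given}, it is the only solution.

The linear map $p\mapsto-\mathbf e_1\odot p$ is injective. So there is a smooth $V:\Sym\to[1/2,4]$, constant outside a compact set, with $V(-\mathbf e_1\odot p)=1/|p|$ for $1/3\leq|p|\leq1$. If $\gamma(x,\alpha):=V(\alpha)$, then $\theta(x)=(|x|-1)^+/a$ gives a solution of the pointwise problem for every constant $a\in[1,3]$.

Now take $\gamma(x,\alpha):=2+\tanh(2V(\alpha)+x_1-9)$, and suppose that a solution with continuous speed $a$ exists. Almost everywhere in $\Omega(T)\setminus\ove{B_1}$ we have $a\in(1,3)$, and hence $V(\alpha)=a$. By continuity, $y:=a-2$ satisfies
$$G(y):=\operatorname{artanh}y-2y=x_1-5$$
everywhere in this set, which contains the segment $[2\mathbf e_1,8\mathbf e_1]$. The image of the segment under $y$ is an interval on which $G$ is injective and takes the values $-3$ and $3$. Now $G<1$ on $(-1,1/\sqrt2]$ and $G>-1$ on $[-1/\sqrt2,1)$. The interval thus contains the local extrema $\pm1/\sqrt2$ of $G$ in its interior, which contradicts injectivity. \qed

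\section{Stability with respect to the growth}\label{sec:stab}

It remains to prove Proposition \ref{prop:stab}. By linearity we may take $M=1$. We proceed in four steps.

\smallskip
\noindent\textbf{Step 1.} We use the monotonicity of $N_\Omega$. Let $R(s)$, $s\in(0,t')$, be nonnegative operators with $\int R\dd s\leq2h$, where $t'\leq T$. Write $\psi(s)=\psi(0)+\int_0^T1_{\{r<s\}}\dot\psi(r)\dd r$. By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\Big(\int_0^{t'}\langle R(s)\psi(s),\psi(s)\rangle\dd s\Big)^{1/2}\leq(2h)^{1/2}\Big(\|\psi(0)\|+\int_0^T\|\dot\psi\|\dd r\Big)\leq Ch^{1/2}.
\end{equation}
For $h<t$, this applies to $R(s)=N_{s+h}-N_s$ on $(0,t-h)$, because the integral telescopes and $0\leq N_s\leq2$. With \eqref{eq:proj} and the Lipschitz continuity of $\psi$, we get
$$\int_0^{t-h}\|\ove\epsi(w(s+h))-\ove\epsi(w(s))\|^2\dd s\leq Ch.$$
For any $h$, the times $s>t-h$ contribute at most $Ch$ as well. By \eqref{eq:korn}, $[w]_\theta\leq C$. The same argument gives $[w^+]_{\theta^+}\leq C$.

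\smallskip
\noindent\textbf{Step 2.} We estimate the difference of the strains, $\zeta:=\ove\epsi(w^+)-\ove\epsi(w)$. Let now $R(s):=N_{\Omega^+(s)}-N_{\Omega(s)}\geq0$. For $s<t-\delta$ we have $\Omega^+(s)\subset\Omega(s+\delta)$, and so $N_{\Omega^+(s)}\leq N_{s+\delta}$. For the remaining $s<t$ we use $N_{\Omega^+(s)}\leq2$. It follows that
$$\int_0^tR(s)\dd s\leq2\delta.$$
By \eqref{eq:mink}, the function $m(s):=\langle R(s)\psi(s),\psi(s)\rangle+\delta$ satisfies $\int_0^tm\dd s\leq C\delta$. We have
$$\zeta=(\Pi_s^+-\Pi_s)\psi+\Pi^+_s(\psi^+-\psi),$$
and the last term has norm at most $\min\{\delta,2\}$. Testing with unit vectors of $H$, and using \eqref{eq:proj} and the Cauchy--Schwarz inequality, we find for every interval $I\subset(0,t)$ that
\begin{equation}\label{eq:zeta}
\Big\|\int_I\kappa\,\zeta\dd s\Big\|^2\leq C\delta\int_Im\dd s,\qquad\|\zeta(s)\|^2\leq Cm(s).
\end{equation}
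The choice $I=(0,t)$ gives \eqref{st:2}. By \eqref{eq:korn}, it also gives $\|Z(0)\|_{L^2(\Omega(0))}\leq C\delta$. On $\Omega(s)$, the strain of $Z(s)-Z(s+h)$ is $\int_s^{(s+h)\wedge t}\kappa\zeta\dd r$. Hence
$$\int_0^T\|Z(s+h)-Z(s)\|^2_{H^1(\Omega(s))}\dd s\leq C\delta\int_0^t\!\int_s^{(s+h)\wedge t}m(r)\dd r\dd s\leq C\delta^2h.$$
This completes the proof of \eqref{st:1}.

\smallskip
\noindent\textbf{Step 3.} We estimate the difference of the displacements, $W:=\ove w^+-\ove w$. For a.e.\ $x$,
$$\int_0^t\kappa\,W(x,s)\dd s=Z(x,\theta(x))+\int_{\theta^+(x)}^{\theta(x)}\kappa\,w^+(x,s)\dd s.$$
By Step 2 and Lemma \ref{lem:trace}, the first term has $L^2$ norm at most $C\delta$. The second term vanishes unless $x\in\Omega^+(t)\setminus\Omega(0)$, where $\theta\leq\theta^++\delta$. By Step 1 and Lemma \ref{lem:trace},
\begin{equation}\label{eq:wplus}
\int_{\Rz^d\setminus\Omega(0)}\int_{\theta^+(x)}^{\theta^+(x)+\delta}|w^+|^2\dd s\dd x\leq C\delta.
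\end{equation}
By the Cauchy--Schwarz inequality, the second term also has $L^2$ norm at most $C\delta$. We have shown the first of the two bounds
\begin{equation}\label{eq:W}
\Big\|\int_0^t\kappa\,W\dd s\Big\|_2\leq C\delta,\qquad\int_0^t\|W\|_2^2\dd s\leq C\delta.
\end{equation}
For the second bound, use \eqref{eq:korn} and \eqref{eq:zeta} on $\Omega(s)$, and \eqref{eq:wplus} on $\Omega^+(s)\setminus\Omega(s)$.

\smallskip
\noindent\textbf{Step 4.} We prove \eqref{st:3} by Bernstein's argument. Extend $g$ to an even, $2T$-periodic function of time, and expand it as $g(s)=\sum_{n\geq0}g_n\cos(\pi ns/T)$. Assume that $\|g\|_{C^{0,\beta}([0,T];L^2)}=1$. For $N\geq1$, Parseval's identity applied to $g(\cdot+T/(2N))-g$ gives
$$\sum_{N\leq n<2N}\|g_n\|_2^2\leq CN^{-2\beta}.$$
Let $W_n:=\int_0^t\kappa(s)\cos(\pi ns/T)W(s)\dd s$. The first bound in \eqref{eq:W} holds for every weight with values in $[-1,1]$, so $\|W_n\|_2\leq C\delta$. The second bound and Bessel's inequality give $\sum_n\|W_n\|_2^2\leq C\delta$. Therefore the left-hand side of \eqref{st:3} is at most
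$$\sum_{n\geq0}\|g_n\|_2\|W_n\|_2\leq C\sum_{N=1,2,4,\dots}N^{-\beta}\min\{N^{1/2}\delta,\ \delta^{1/2}\}.$$
For $\beta>1/2$, this is at most $C_\beta\delta$. For $\beta=1/2$, each $N\leq1/\delta$ contributes $\delta$ and the remaining terms add up to at most $C\delta$, which gives $C\Lambda_{1/2}(\delta)$. For $\beta=0$, estimate \eqref{st:3} follows directly from the second bound in \eqref{eq:W}. \qed

\begin{thebibliography}{99}

\bibitem{ACM}
O.~Alvarez, P.~Cardaliaguet, R.~Monneau. Existence and uniqueness for dislocation dynamics with nonnegative velocity. {\it Interfaces Free Bound.} 7 (2005), 415--434.

\bibitem{bardi}
M.~Bardi, I.~Capuzzo-Dolcetta. {\it Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman equations}. Birkh\"auser, Boston, 1997.

\bibitem{BCLM}
G.~Barles, P.~Cardaliaguet, O.~Ley, A.~Monteillet. Uniqueness results for nonlocal Hamilton--Jacobi equations. {\it J. Funct. Anal.} 257 (2009), 1261--1287.

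\bibitem{bojarski}
B.~Bojarski. Remarks on Sobolev imbedding inequalities. In {\it Complex analysis, Joensuu 1987}, Lecture Notes in Math. 1351, 52--68. Springer, Berlin.

\bibitem{bressan}
A.~Bressan, M.~Lewicka. A model of controlled growth. {\it Arch. Ration. Mech. Anal.} 227 (2018), 1223--1266.

\bibitem{brown}
C.~B.~Brown, L.~E.~Goodman. Gravitational stresses in accreted bodies. {\it Proc. R. Soc. Lond. A} 276 (1963), 571--576.

\bibitem{CS}
P.~Cannarsa, C.~Sinestrari. {\it Semiconcave functions, Hamilton--Jacobi equations, and optimal control}. Birkh\"auser, Boston, 2004.

\bibitem{chiesa}
A.~Chiesa, U.~Stefanelli. Viscoelasticity and accretive phase-change at finite strains. {\it Z. Angew. Math. Phys.} 76 (2025).

\bibitem{DNST}
E.~Davoli, K.~Nik, U.~Stefanelli, G.~Tomassetti. An existence result for accretive growth in elastic solids. {\it Math. Models Methods Appl. Sci.} 34 (2024), no.~11, 2169--2190. Numbering as in arXiv:2403.08307.

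\bibitem{DS}
E.~Davoli, U.~Stefanelli. Level sets of solutions to the stationary Hamilton--Jacobi equation are John regular. arXiv:2312.17635.

\bibitem{goriely}
A.~Goriely. {\it The mathematics and mechanics of biological growth}. Springer, New York, 2017.

\bibitem{lorenz}
T.~Lorenz. Boundary regularity of reachable sets of control systems. {\it Systems Control Lett.} 54 (2005), 919--924.

\bibitem{moreau}
J.~J.~Moreau. Evolution problem associated with a moving convex set in a Hilbert space. {\it J. Differential Equations} 26 (1977), 347--374.

\bibitem{naumov}
V.~E.~Naumov. Mechanics of growing deformable solids: a review. {\it J. Eng. Mech.} 120 (1994), 207--220.

\bibitem{stefanelli}
U.~Stefanelli. A free boundary problem in accretive growth. Preprint.

\bibitem{young}
L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. {\it Acta Math.} 67 (1936), 251--282.

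\bibitem{zurlo}
G.~Zurlo, L.~Truskinovsky. Inelastic surface growth. {\it Mech. Res. Comm.} 93 (2018), 174--179.

\bibitem{zygmund}
A.~Zygmund. {\it Trigonometric series}, Vol.~I. Second edition. Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
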